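# Real cubics of any dimension and the Hopf invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finashin and Kharlamov proved that the real locus of a non-singular real cubic fourfold, if connected, is diffeomorphic to $\mathbb{RP}^4$ with handles. We show that in every dimension $n$ a connected real cubic has the $\mathbb Z/2$-cohomology ring of $\mathbb{RP}^n$ with handles, apart from one exceptional ring, which occurs exactly for $n=3,6,12,24$. The same statement about diffeomorphism types, or homotopy types, is true if and only if $n=1,2,4$. For $n=4$ we strengthen it to a classification up to ambient isotopy.

> *La mathématique est l'art de donner le même nom à des choses différentes.*
> H. Poincaré, Science et méthode, 1908

## 1. Introduction

### 1.1. The subject

Let us call a *projective space with handles* any manifold
$$\mathbb{RP}^n\#(S^{i_1}\times S^{n-i_1})\#\dots\#(S^{i_r}\times S^{n-i_r}),\qquad r\ge0,\quad 0<i_1,\dots,i_r<n .$$
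If the real locus of a non-singular real cubic $X\subset P^{n+1}$ is disconnected, it is $\mathbb{RP}^n\sqcup S^n$ [FK2, Lemma 2.3.1]. If it is connected and $n\le2$, it is classically known to be a projective space with handles. Krasnov [Kr1, Kr2] proved the same for all but one of the deformation classes of connected cubic threefolds. For fourfolds it holds without exception: this is the main theorem of Finashin and Kharlamov [FK2], which builds on their deformation classification [FK1].

Later they refined the 75 coarse deformation classes of fourfolds to 93 pure ones [FK3]. In arbitrary dimension, Benoist and Wittenberg showed that $H_1(X(\mathbb R);\mathbb Z/2)$ is generated by real lines [BW, Theorem 9.23]; another proof is in [FK4]. As they point out [BW, Remarks 9.24], the topology of real cubics is understood only for $n\le4$.

### 1.2. The main results

Our main theorem extends the theorem of [FK2] to all dimensions at the level of cohomology rings.

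**1.2.1. Theorem.** *Let $X$ be a non-singular real cubic of dimension $n\ge1$ with $X(\mathbb R)$ connected. Then the graded ring $H^*(X(\mathbb R);\mathbb Z/2)$ is isomorphic either to the cohomology ring of a projective space with handles, or to*
$$\mathbb Z/2\,[w,t]/(wt,\ w^n+t^3),\qquad \deg w=1,\quad \deg t=n/3 .$$
*The two cases exclude each other. Cubics of the second kind exist if and only if $n=3,6,12$ or $24$.*

So, outside these four dimensions, the Betti numbers determine the ring. Other coefficient fields are treated in Theorem 4.2.1.

The next theorem determines the exact range of dimensions in which the theorem of [FK2] holds as stated. Outside this range it fails even if arbitrary summands are allowed in place of handles.

**1.2.2. Theorem.** *For each $n\ge3$, $n\ne4$, there is a non-singular real cubic $n$-fold whose real locus is connected and is not homotopy equivalent to $\mathbb{RP}^n\#N$ for any closed manifold $N$. Consequently, all connected real cubic $n$-folds are projective spaces with handles if and only if $n=1,2$ or $4$.*

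In dimension four, diffeomorphism can be replaced by isotopy.

**1.2.3. Theorem.** *The real locus of a non-singular real cubic fourfold is smoothly isotopic in $\mathbb{RP}^5$ either to a hyperplane with $i$ unknotted handles $S^2\times S^2$ and $j$ unknotted handles $S^1\times S^3$, or to the disjoint union of a hyperplane and a round sphere. Two such loci are isotopic if and only if they have the same $\mathbb Z/2$-Betti numbers. There are $65$ isotopy classes.*

Theorem 1.2.1 needs no deformation classification. We apply Bézout's theorem to the line through a pair of points of the complement of the cubic, and obtain a covering of the space of pairs by two open sets. The covering is used in the manner of Lusternik and Schnirelmann, with the zero divisors familiar from Farber's work [Fa]. The four dimensions come from Adams' theorem [A], and they are realized by Cartan's isoparametric cubics [C].

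Theorem 1.2.3 is deduced from the results of [FK2] on cuspidal cubics. The same use of cusps appears in [FK3, §5.1], where real loci are compared with their mirror images. Our addition is to check that cusps reach every class.

### 1.3. Structure of the paper

Section 2 determines the cup product in the complement of a cubic. Section 3 introduces a series of examples. Theorems 1.2.1, 1.2.2 and 1.2.3 are proved in Sections 4, 5 and 6 respectively. Section 7 contains concluding remarks.

### 1.4. Conventions

A cubic without real singular points can be made non-singular by a small perturbation, which changes its real locus by an isotopy. In examples we therefore check only real singular points. Cohomology classes are homogeneous, and $|a|$ is the degree of $a$. Statements of [FK2] are numbered as in its arXiv text of June 2009.

## 2. Products in the complement of a cubic

In this section the coefficients lie in an arbitrary field $k$.

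### 2.1. The positive half of the sphere

Let $X=\{f=0\}$ be as in Theorem 1.2.1. Put
$$\widetilde X=S^{n+1}\cap\{f=0\},\qquad W=S^{n+1}\cap\{f\ge0\},\qquad \Omega=\{x\in\mathbb R^{n+2}\mid f(x)>0\}.$$
Denote by $\sigma$ the antipodal map, by $\pi:\widetilde X\to X(\mathbb R)$ the double covering, and by $w\in H^1(X(\mathbb R);\mathbb Z/2)$ its characteristic class. The manifolds $W$ and $\sigma W$ cover the sphere and meet along their common boundary $\widetilde X$. The radial projection $\Omega\to W$ is a homotopy equivalence, and the interior of $W$ is diffeomorphic to $\mathbb{RP}^{n+1}\smallsetminus X(\mathbb R)$.

Since the degree is odd, $w^n\ne0$. Hence $\widetilde X$ is connected, and so is $W$.

Let $H=\bigoplus_j H^j$ be the reduced cohomology of $W$. For $a\in H$ we denote its restriction to $\widetilde X$ by the same letter, and put $\bar a=\sigma^*a\in H^*(\widetilde X)$. Orient $\widetilde X$ and define
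$$\lambda(a,b)=\langle a\bar b,[\widetilde X]\rangle,\qquad a,b\in H .$$

**2.1.1. Lemma.** *We have $H^j=0$ unless $0<j<n$. For $0<j<n$, each element of $H^j(\widetilde X)$ is uniquely written as $a+\bar b$ with $a,b\in H^j$, and the pairing $\lambda:H^j\times H^{n-j}\to k$ is non-degenerate.*

*Proof.* The decomposition is the Mayer–Vietoris isomorphism for $S^{n+1}=W\cup\sigma W$. Since $H^{n+1}(W)=0$, the same sequence ends with
$$0\to H^n\oplus H^n\to H^n(\widetilde X)\to H^{n+1}(S^{n+1})\to0,$$
which gives $H^n=0$. Thus all products $ab$ and $\bar a\bar b$ of degree $n$ vanish, and Poincaré duality on $\widetilde X$ shows that $\lambda$ is non-degenerate. $\square$

### 2.2. Two kinds of pairs of points

Consider the maps
$$\Delta:W\to W\times W,\quad x\mapsto(x,x),\qquad\qquad \delta:\widetilde X\to W\times W,\quad z\mapsto(z,-z).$$

**2.2.1. Lemma.** *If $\xi,\eta\in H^*(W\times W)$ satisfy $\Delta^*\xi=0$ and $\delta^*\eta=0$, then $\xi\eta=0$.*

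*Proof.* To $(x,y)\in\Omega\times\Omega$ we associate the cubic polynomial $\varphi(u)=f(x+uy)$. Its constant and leading coefficients are positive. Let $G$ be the set of pairs for which $\varphi$ has no positive root. Let $C$ be the set of pairs for which $\varphi$ has exactly one negative root, counted with multiplicity. Both sets are open.

Counted with multiplicities, the number of positive roots is even and the number of negative roots is odd. There are at most three roots, so
$$\Omega\times\Omega=G\cup C .$$

For $(x,y)\in G$ the segment $[x,y]$ lies in $\Omega$. Hence the radial projection $G\to W\times W$ factors through $\Delta$ up to homotopy, and $\xi$ vanishes on $G$.

For $(x,y)\in C$ let $-\rho$ be the negative root. It is simple, so it depends continuously on the pair. The vector $z=x-\rho y$ satisfies $f(z)=0$. It is non-zero, since otherwise the root would be triple. Consider the path
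$$\bigl(x-u\rho y,\ \ y-ux/\rho\bigr),\qquad 0\le u\le1,$$
from $(x,y)$ to $(z,-z/\rho)$. The polynomial $\varphi$ is positive on $(-\rho,0]$ and negative on $(-\infty,-\rho)$. Therefore, for $0<u<1$,
$$f(x-u\rho y)=\varphi(-u\rho)>0,\qquad f(y-ux/\rho)=-(u/\rho)^3\varphi(-\rho/u)>0 .$$
Projecting these paths radially, we see that $C\to W\times W$ factors through $\delta$ up to homotopy. So $\eta$ vanishes on $C$.

Thus the pull-backs of $\xi$ and $\eta$ lift to $H^*(\Omega\times\Omega,G)$ and $H^*(\Omega\times\Omega,C)$. Their product lifts to $H^*(\Omega\times\Omega,G\cup C)=0$. $\square$

### 2.3. The dichotomy

**2.3.1. Theorem.** *Exactly one of the following holds.*

1. *All products in $H$ are zero. In this case $a\bar b=0$ for all $a,b\in H$ with $|a|+|b|\ne n$.*
2. *We have $n=3m$ and $H^*(W)=k[a]/(a^3)$ with $|a|=m$. In this case $a\bar a=-a^2-\bar a^2$.*

*Proof.* Suppose that all products in $H$ vanish, and let $|a|+|b|<n$. Then $a\bar b$ is annihilated by $c$ and by $\bar c$ for every $c\in H$. By Lemma 2.1.1 and Poincaré duality, $a\bar b=0$. This is case (1).

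Now suppose that $ca\ne0$ for some $a,c\in H$. Take any $b\in H$ with $\lambda(a,b)=0$. By Lemma 2.1.1,
$$a\bar b=p+\bar q\qquad\text{for some } p,q\in H^{|a|+|b|},$$
where $p=q=0$ if $|a|+|b|\ge n$. Lemma 2.2.1 then gives
$$(c\otimes1-1\otimes c)\,(a\otimes b-p\otimes1-1\otimes q)=0. \tag{$*$}$$
The Künneth component of the left-hand side in bidegree $(|a|+|c|,|b|)$ is $ca\otimes b$ if $|b|\ne|c|$, and $ca\otimes b\pm p\otimes c$ if $|b|=|c|$. Since $ca\ne0$, in both cases $b$ is a multiple of $c$.

So the kernel of $\lambda(a,\cdot)$, which is a graded hyperplane in $H$, lies in the line $kc$. Hence $\dim H\le2$, and $c,ca$ form a basis of $H$. As $|a|<|ca|$, the class $a$ is proportional to $c$. Thus $H$ has a basis $a,a^2$ in degrees $m,2m$, and the non-degeneracy of $\lambda$ forces $n=3m$.

Finally, $\lambda(a,a)=0$, so we may put $b=c=a$ in $(*)$. No signs arise, because $a^2\ne0$ implies that $m$ is even or $\operatorname{char}k=2$. We get $(a^2+p)\otimes a-a\otimes(a^2+q)=0$, that is, $p=q=-a^2$. $\square$

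In case (2) we call the cubic *exceptional over $k$*. Adams' solution of the Hopf invariant one problem [A] says that a finite complex with $\mathbb Z/2$-cohomology ring $\mathbb Z/2\,[a]/(a^3)$ has $|a|=1,2,4$ or $8$. This gives the following.

**2.3.2. Corollary.** *A cubic which is exceptional over $\mathbb Z/2$ has dimension $3,6,12$ or $24$.* $\square$

## 3. A series of cubics

### 3.1. The equations

Let $\mathbb F$ be the algebra of real numbers, complex numbers, quaternions or octonions, and let $m=\dim\mathbb F$. Let $d$ be a positive multiple of $m$. For $y=(y_0,y_1)\in\mathbb R\oplus\mathbb F$ and $v=(v',v'')\in\mathbb F^{d/m}\oplus\mathbb F^{d/m}=\mathbb R^{2d}$, put
$$P_yv=(y_0v'+y_1v'',\ \bar y_1v'-y_0v'').$$
The operators $P_y$ are symmetric and traceless, and $P_y^2=|y|^2$. This is a Clifford system in the sense of [FKM]. Over the unit sphere $S^m\subset\mathbb R\oplus\mathbb F$, the $(+1)$-eigenspaces of $P_y$ form a vector bundle $E$ of rank $d$. It is the sum of $d/m$ copies of the Hopf bundle over $\mathbb FP^1=S^m$. In particular, $w_m(E)\ne0$ if and only if $d/m$ is odd.

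Let $X_{m,d}$ be the cubic of dimension $n=2d+m$ defined by
$$f_{m,d}(s,y,v)=s^3-s|y|^2+s|v|^2+\langle P_yv,v\rangle,\qquad s\in\mathbb R .$$
For $d=m$ this is Cartan's cubic [C], up to a rescaling of $y$ and $v$.

**3.1.1. Lemma.** *The cubic $X_{m,d}$ has no real singular points.*

*Proof.* At a critical point of $f_{m,d}$ we have $(s+P_y)v=0$ and $3s^2-|y|^2+|v|^2=0$. If $v\ne0$, the first equation gives $|y|=|s|$, which contradicts the second. If $v=0$, the derivative in $y$ gives $sy=0$, and so $s=y=0$. $\square$

### 3.2. Their positive halves

Put $r=|y|$. For $y\ne0$ write $v=v_++v_-$, where $P_yv_\pm=\pm rv_\pm$. Then
$$f_{m,d}=s(s^2-r^2)+(s+r)|v_+|^2+(s-r)|v_-|^2. \tag{$**$}$$

**3.2.1. Lemma.** *For $X_{m,d}$, the reduced cohomology of $W$ is isomorphic to that of the Thom space of $E$, compatibly with products and Steenrod squares. In particular, $X_{m,d}(\mathbb R)$ is connected. Over $\mathbb Z/2$, the space $H$ has a basis $a,a'$ with*
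$$|a|=d,\qquad |a'|=d+m,\qquad Sq^ma=(d/m)\,a' .$$

*Proof.* By $(**)$, the convex cone $U=\{s>r\}$ lies in $\Omega$, and $s>-r$ on $\Omega$. All points of $\Omega$ with $y=0$ belong to $U$. Put
$$U'=\Omega\cap\{y\ne0,\ v_+\ne0\}.$$

Fix $y\ne0$, $s>-r$, $v_-$ and the direction of $v_+$. A point with these data lies in $U'$ exactly when $|v_+|$ exceeds a non-negative bound, which depends continuously on the data. Hence the map $(y/r,\ v_+/|v_+|)$ from $U'$ to the sphere bundle of $E$ is a homotopy equivalence. Its restriction to $U\cap U'=\{s>r>0,\ v_+\ne0\}$ is one as well. It follows that $U\cup U'$ is contractible.

On $\{y\ne0,\ v_+=0\}$ we have $f_{m,d}=(s-r)\bigl(s(s+r)+|v_-|^2\bigr)$. Therefore
$$K=\Omega\smallsetminus(U\cup U')=\{y\ne0,\ v_+=0,\ s(s+r)+|v_-|^2<0\}.$$
This is a submanifold of codimension $d$, closed in $\Omega$. It deformation retracts onto the sphere $\{r=1,\ s=-\frac12,\ v=0\}$, over which its normal bundle is $E$. Since $\widetilde H^*(\Omega)=H^*(\Omega,\Omega\smallsetminus K)$, the first assertion follows by excision.

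In particular, $W$ is connected. By the Mayer–Vietoris sequence so is $\widetilde X$, and hence $X_{m,d}(\mathbb R)$. The last assertion is Thom's formula $Sq^ma=w_m(E)\,a$ for the Thom class $a$. $\square$

For $d=m$ we get $a^2=Sq^ma\ne0$.

**3.2.2. Corollary.** *The cubics $X_{m,m}$, $m=1,2,4,8$, are exceptional over $\mathbb Z/2$.* $\square$

### 3.3. Sums of two forms

**3.3.1. Lemma.** *For each $n\ge8$ divisible by $4$, there is a non-singular real cubic $n$-fold with connected real locus and the following property. Over $\mathbb Z/2$, the lowest non-zero component of $H$ has degree $d=n/2-1$ and is spanned by one class $a$, and $\lambda(a,Sq^2a)=1$.*

*Proof.* The number $e=n/2-3$ is odd. Let $f=f_1+f_2$, where $f_1=f_{1,1}$ and $f_2=f_{1,e}$ depend on disjoint sets of variables. There are $5+(2e+3)=n+2$ variables, and by Lemma 3.1.1 there are no real singular points.

Let $\Omega_i$ be the positive cone of $f_i$. The cone $\Omega$ is covered by the two open sets $\Omega\cap\{f_i>0\}$, whose intersection is $\Omega_1\times\Omega_2$. Shrinking the other group of variables retracts the $i$-th set onto $\Omega_i$. So $\Omega$ is homotopy equivalent to the join $\Omega_1*\Omega_2\simeq\Sigma(\Omega_1\wedge\Omega_2)$, as in the Thom–Sebastiani theorem.

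By Lemma 3.2.1, the space $H$ has dimensions $1,2,1$ in degrees $d,d+1,d+2$, where $d=e+2$, and vanishes in other degrees. In particular, the real locus is connected. The lowest class $a$ is the suspension of $a_1\otimes a_2$, where $a_i$ is the lowest class of $\Omega_i$. By the Cartan formula, $Sq^2a$ is the suspension of $Sq^1a_1\otimes Sq^1a_2\ne0$. Since $2d+2=n$, Lemma 2.1.1 gives $\lambda(a,Sq^2a)=1$. $\square$

## 4. Proof of the main theorem

### 4.1. Coefficients modulo two

Here $k=\mathbb Z/2$. Let $\operatorname{tr}:H^*(\widetilde X)\to H^*(X(\mathbb R))$ be the transfer. We use its standard properties:
$$\pi^*\operatorname{tr}x=x+\sigma^*x,\qquad u\operatorname{tr}x=\operatorname{tr}(\pi^*u\cdot x),\qquad \ker\pi^*=wH^*(X(\mathbb R)).$$
In particular, $w\operatorname{tr}x=0$. In degree $n$ the transfer is an isomorphism.

**4.1.1. Lemma.** *The transfer is injective on $H$, and*
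$$H^j(X(\mathbb R))=\langle w^j\rangle\oplus\operatorname{tr}H^j\qquad\text{for } 0<j<n.$$
*For $a,b\in H$ we have $\operatorname{tr}a\cdot\operatorname{tr}b=\operatorname{tr}(ab+a\bar b)$.*

*Proof.* By Lemma 2.1.1, the map $a\mapsto\pi^*\operatorname{tr}a=a+\bar a$ is an isomorphism of $H^j$ onto the $\sigma$-invariant part of $H^j(\widetilde X)$. The image of $\pi^*$ lies in this invariant part. Therefore
$$H^j(X(\mathbb R))=wH^{j-1}(X(\mathbb R))\oplus\operatorname{tr}H^j .$$
By induction on $j$, the first summand is spanned by $w^j$. The product formula follows from the first two properties of the transfer. $\square$

*Proof of Theorem 1.2.1.* Suppose first that $X$ is not exceptional. By Theorem 2.3.1 and Lemma 4.1.1, the multiplication is given by
$$w\operatorname{tr}a=0,\qquad \operatorname{tr}a\cdot\operatorname{tr}b=\lambda(a,b)\,w^n .$$
The total Stiefel–Whitney class of $X(\mathbb R)$ is $(1+w)^{n+1}$, so its Wu classes are polynomials in $w$. Hence $(\operatorname{tr}a)^2=0$ if $|a|=n/2$. In other words, $\lambda$ is alternating on $H^{n/2}$.

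Choose dual bases in $H^j$ and $H^{n-j}$ for $j<n/2$, and a symplectic basis in $H^{n/2}$ if $n$ is even. They identify our ring with that of a projective space having one handle for each pair of dual basis vectors.

Suppose now that $X$ is exceptional, and put $t=\operatorname{tr}a$, where $a$ generates $H^*(W)$. Since $a^2+a\bar a=\bar a^2$, we have
$$t^2=\operatorname{tr}(a^2),\qquad t^3=\lambda(a,a^2)\,w^n=w^n .$$
So $\mathbb Z/2\,[w,t]/(wt,w^n+t^3)$ maps onto $H^*(X(\mathbb R))$. Both have dimension $n+3$, so the map is an isomorphism.

In this ring the component of degree $m=n/3$ has three non-zero elements, $w^m$, $t$ and $w^m+t$, and all three have non-zero squares. A projective space with handles and with $b_m=2$ has a non-zero class of degree $m$ and square zero. Thus the two cases exclude each other. The last assertion of the theorem follows from Corollaries 2.3.2 and 3.2.2. $\square$

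### 4.2. Other coefficients

**4.2.1. Theorem.** *Let $X$ be as in Theorem 1.2.1, and let $\operatorname{char}k\ne2$. Then either $H^*(X(\mathbb R);k)$ is the cohomology ring of a projective space with handles, or $n$ is divisible by $6$ and this ring is $k[t]/(t^3)$ with $\deg t=n/3$.*

*Proof.* The ring is the $\sigma$-invariant part of $H^*(\widetilde X)$. It is spanned by $1$, by the classes $a+\bar a$ and, if $n$ is odd, by the top class.

Let $X$ be non-exceptional over $k$. By Theorem 2.3.1, products of classes of positive degree vanish below degree $n$. For odd $n$ it remains to choose dual bases. For even $n$ all such products vanish, and $\dim H^j=\dim H^{n-j}$. So we only need $\dim H^{n/2}$ to be even. Its parity is that of $\dim H$, and hence that of $\chi(W)-1$. This does not depend on $k$, and we saw in 4.1 that $\dim H$ is always even over $\mathbb Z/2$.

If $X$ is exceptional over $k$, then $m=n/3$ is even because $a^2\ne0$. The class $t=a+\bar a$ satisfies $t^2=-(a^2+\bar a^2)\ne0$. Hence $1,t,t^2$ form a basis. $\square$

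## 5. Cubics without a projective summand

In this section the coefficients are $\mathbb Z/2$.

### 5.1. Two obstructions

Let $\pi:\widetilde Y\to Y$ be a double covering with involution $\sigma$ and characteristic class $w$. Let $U\subset\widetilde Y$ be open, possibly empty. Pulling back Steenrod's external square [SE, Ch. VII] along the equivariant map $z\mapsto(z,\sigma z)$ gives the *norm*
$$\operatorname{Nm}:H^d(\widetilde Y,U)\to H^{2d}(Y,\pi(U)).$$
It is natural, and it satisfies
$$\pi^*\operatorname{Nm}x=x\cdot\sigma^*x,\qquad \operatorname{Nm}(x+x')=\operatorname{Nm}x+\operatorname{Nm}x'+\operatorname{tr}(x\cdot\sigma^*x').$$
Hence $x\mapsto w\operatorname{Nm}x$ is additive. In the middle dimension, the norm is the construction behind the Browder–Livesay quadratic form [BL].

**5.1.1. Lemma.** *Let $X$ be a cubic as in Theorem 1.2.1 with $H^1=0$. Suppose that $X(\mathbb R)$ is homotopy equivalent to $\mathbb{RP}^n\#N$, and let $0<d<n$. Then:*

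1. *$w\operatorname{Nm}x=0$ for all $x\in H^d(\widetilde X)$;*
2. *if $H^d$ is spanned by one non-zero class $a$, then $\lambda(a,Sq^ia)=0$ for all $i$.*

*Proof.* By Lemma 4.1.1, $w$ is the only non-zero class in $H^1(X(\mathbb R))$. So $\widetilde X$ is equivariantly homotopy equivalent to the double covering $\widetilde Y$ of $\mathbb{RP}^n\#N$ induced from $S^n\to\mathbb{RP}^n$.

This covering contains two disjoint copies $N_0$ and $\sigma N_0$ of the complement of an open ball in $N$. Let $B$ be the image of $H^*(\widetilde Y,\widetilde Y\smallsetminus N_0)$ in $H^*(\widetilde Y)$. It is closed under Steenrod squares, and
$$H^d(\widetilde Y)=B^d\oplus\sigma^*B^d,\qquad B\cdot\sigma^*B=0 .$$

The set $\widetilde Y\smallsetminus N_0$ projects onto the whole base. Hence the norm vanishes on $B$, and likewise on $\sigma^*B$. Additivity gives (1).

In (2), $H^d(\widetilde X)=\{0,a,\bar a,a+\bar a\}$. The generator of $B^d$ is not invariant, so it is $a$ or $\bar a$. In both cases $a\cdot\sigma^*Sq^ia\in B\cdot\sigma^*B=0$. $\square$

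**5.1.2. Lemma.** *For $X=X_{m,d}$, there is a class $x\in H^d(\widetilde X)$ with $w\operatorname{Nm}x\ne0$.*

*Proof.* We identify the part $y\ne0$ of the sphere with the cylinder $r=1$ by radial projection. By $(**)$, the set
$$M=\{r=1,\ v_+=0,\ (s+\tfrac12)^2+|v_-|^2=\tfrac14\}$$
lies in $\widetilde X$. It is an $S^d$-bundle over $S^m$, hence a closed submanifold of codimension $d$. Since $P_{-y}=-P_y$,
$$\sigma M=\{r=1,\ v_-=0,\ (s-\tfrac12)^2+|v_+|^2=\tfrac14\}.$$

These submanifolds meet exactly along the sphere $S^m=\{r=1,\ s=0,\ v=0\}$. At a point $y$ of this sphere, the tangent space of each of them is the sum of $T_yS^m$ and an eigenspace of $P_y$, negative for $M$ and positive for $\sigma M$. Together they span a space of dimension $m+2d=n$. So the intersection is transversal in $\widetilde X$.

Let $x$ be the Thom class of $M$. Its norm lies in
$$H^{2d}\bigl(X(\mathbb R),X(\mathbb R)\smallsetminus\mathbb{RP}^m\bigr)=\mathbb Z/2,$$
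where $\mathbb{RP}^m$ is the linear subspace $\{s=0,\ v=0\}$. The norm is non-zero, because its pull-back $x\cdot\sigma^*x$ is the Thom class of $S^m$. Passing to absolute cohomology, we see that $\operatorname{Nm}x$ is Poincaré dual to $\mathbb{RP}^m$. Thus
$$\langle w^m\operatorname{Nm}x,[X(\mathbb R)]\rangle=\langle w^m,[\mathbb{RP}^m]\rangle=1.\qquad\square$$

### 5.2. Proof of Theorem 1.2.2

If $n\ge5$ is odd, take $X_{1,d}$ with $d=(n-1)/2$. If $n\ge6$ and $n\equiv2\pmod4$, take $X_{2,d}$ with $d=(n-2)/2$. In both cases $d\ge2$, so $H^1=0$ by Lemma 3.2.1. Lemmas 5.1.2 and 5.1.1(1) exclude a homotopy equivalence with $\mathbb{RP}^n\#N$.

If $n\ge8$ is divisible by $4$, take the cubic of Lemma 3.3.1. It has $H^1=0$, and Lemma 5.1.1(2) excludes such an equivalence.

If $n=3$, take $X_{1,1}$. We have
$$2f_{1,1}=\det\begin{pmatrix}2s&\sqrt2\,v^{T}\\ \sqrt2\,v&P_y-s\end{pmatrix},$$
and the matrix here is an arbitrary traceless symmetric $3\times3$ matrix. So $X_{1,1}(\mathbb R)$ consists of the lines spanned by symmetric matrices with eigenvalues $1,0,-1$. These lines form one orbit of $SO(3)$. The stabilizer of the line through $\operatorname{diag}(1,0,-1)$ consists of the rotations preserving the union of the first and third axes. It is a dihedral group $D$ of order $8$. Hence $X_{1,1}(\mathbb R)=SO(3)/D$ has fundamental group of order $16$. But $\pi_1(\mathbb{RP}^3\#N)=\mathbb Z/2*\pi_1(N)$ has order $2$ or is infinite.

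The positive assertion is classical for $n=1,2$, and it is the theorem of [FK2] for $n=4$. $\square$

## 6. Isotopy classification of cubic fourfolds

### 6.1. Unknotted handles

Let $Y\subset\mathbb{RP}^5$ be a smooth hypersurface, and let $p+q=4$. To *add an unknotted handle* $S^p\times S^q$ to $Y$ is to take the connected sum of the pairs $(\mathbb{RP}^5,Y)$ and $(S^5,S^p\times S^q)$, where $S^p\times S^q\subset S^5$ is the standard product of round spheres. The operation is performed inside a small ball centered on $Y$.

Suppose that $Y$ is connected and one-sided, as a connected real cubic is. Then the isotopy class of the result depends only on that of $Y$ and on $\{p,q\}$. Indeed, the ball can be moved along $Y$, so the only choices are a local orientation and a local coorientation of $Y$. The first is irrelevant, because the model admits a reflection preserving both sides of $S^p\times S^q$. The second is reversed by moving the ball along a one-sided loop.

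Call a connected hypersurface *standard* if it is isotopic to a hyperplane with unknotted handles. This property is preserved by isotopies and by projective transformations. For cubics, it therefore depends only on the *coarse deformation class*, that is, the class up to deformation and projective equivalence.

### 6.2. Cuspidal classes ([FK2])

The 75 coarse classes are denoted in [FK2, §2.2] by $C^{i,j}$ and $C^{i,j}_I$, and the index $(i,j)$ takes 64 values. Let $\mathbb M^0_+$ be the lattice of conjugation-invariant primitive classes in $H^4(X(\mathbb C);\mathbb Z)$.

Call a class *cuspidal* if it is separated from a class of smaller total Betti number by a wall containing a cuspidal cubic. We need the following results of [FK2].

**6.2.1. Lemma.**

1. *(§2.3) The class $C^{0,0}$ contains a cubic whose real locus is isotopic to a hyperplane. The class $C^{1,0}_I$ contains one whose real locus is isotopic to the disjoint union of a hyperplane and a round sphere, and it is the only class with disconnected real locus.*
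2. *(Lemma 3.2.1) A cuspidal class contains a cubic whose real locus is obtained, up to isotopy, from that of another non-singular cubic by adding an unknotted handle.*
3. *(Corollary 3.3.3) Every class with $j\ge1$, other than $C^{10,1}$ and $C^{2,1}_I$, is cuspidal.*
4. *(Lemmas 3.3.1 and 3.3.2) A class is cuspidal if its lattice $\mathbb M^0_+$ contains vectors $v_1,v_2$ with*
$$v_1^2=v_2^2=2,\qquad v_1v_2=-1,\qquad (v_1-v_2)\cdot\mathbb M^0_+\not\subset3\mathbb Z .\qquad\square$$

### 6.3. Proof of Theorem 1.2.3

**6.3.1. Lemma.** *Every class other than $C^{0,0}$ and $C^{1,0}_I$ is cuspidal.*

*Proof.* By Lemma 6.2.1(3), it remains to consider $C^{i,0}$ with $1\le i\le10$, and $C^{9,0}_I$, $C^{10,1}$, $C^{2,1}_I$. Their lattices $\mathbb M^0_+$ are listed in [FK2, Tables 1 and 3]. We verify the condition of Lemma 6.2.1(4).

For $C^{4,0}$ and $C^{8,0}$, the lattice has a summand $E_8$. Take two adjacent simple roots $v_1,v_2$ in it. The vector $v_1-v_2$ is primitive in a unimodular lattice, so the condition holds.

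In all the other cases the lattice has an orthogonal summand $A_2\oplus L$, where $L$ is the hyperbolic plane $U$, its rescaling $U(2)$, or $\langle-2\rangle\oplus\langle2\rangle$. Each such $L$ contains vectors $u,u'$ with $u^2=0$ and $uu'\in\{1,2\}$. Let $\alpha_1,\alpha_2$ be simple roots of $A_2$. Then $v_1=\alpha_1+u$ and $v_2=\alpha_2$ satisfy the condition, since $(v_1-v_2)u'=uu'$. $\square$

The disconnected case of the theorem is Lemma 6.2.1(1). We prove that every connected real locus is standard by induction on its total Betti number. For $C^{0,0}$ this is again Lemma 6.2.1(1).

Any other connected class is cuspidal. So it contains a cubic $X$ such that $X(\mathbb R)$ is obtained from the real locus of a non-singular cubic $X'$ by adding an unknotted handle. Since $X(\mathbb R)$ is connected, so is $X'(\mathbb R)$, and the handle is $S^2\times S^2$ or $S^1\times S^3$. By induction $X'(\mathbb R)$ is standard, and hence so is $X(\mathbb R)$.

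The numbers $i$ and $j$ of handles are recovered from $b_2=1+2i$ and $b_1=1+j$. By 6.1 they determine the isotopy class. They coincide with the indices of the deformation class [FK2, §5]. This gives 64 connected isotopy classes and one disconnected class. $\square$

## 7. Concluding remarks

### 7.1. The exceptional threefold

In eight of the nine deformation classes of real cubic threefolds, the real locus is disconnected or is a projective space with handles [Kr1, Kr2]. By 5.2, a non-singular perturbation of $X_{1,1}$ belongs to the ninth class. The real locus in that class is therefore the spherical Seifert manifold $SO(3)/D$, whose fundamental group is the generalized quaternion group of order $16$. This disagrees with the Seifert invariants $(2,4,6)$ in Theorem 6.1.1 of the arXiv text of [FK2], which give an infinite group. That theorem is not used above.

### 7.2. What remains open

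The Hopf bundles with $m=2,4,8$ have Euler number $\pm1$. So, by Lemma 3.2.1, Cartan's cubics of dimensions $6,12,24$ are exceptional over every field. We do not know whether the second case of Theorem 4.2.1 occurs in any other dimension divisible by $6$.

We also do not obtain a list of diffeomorphism types for $n\ge5$. By Theorem 1.2.2, in each of these dimensions such a list must contain manifolds with no summand $\mathbb{RP}^n$.

## References

[A] J. F. Adams, *On the non-existence of elements of Hopf invariant one*, Ann. of Math. **72** (1960), 20–104.

[BW] O. Benoist, O. Wittenberg, *On the integral Hodge conjecture for real varieties, II*, arXiv:1801.00873.

[BL] W. Browder, G. R. Livesay, *Fixed point free involutions on homotopy spheres*, Bull. Amer. Math. Soc. **73** (1967), 242–245.

[C] É. Cartan, *Sur des familles remarquables d'hypersurfaces isoparamétriques dans les espaces sphériques*, Math. Z. **45** (1939), 335–367.

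[Fa] M. Farber, *Topological complexity of motion planning*, Discrete Comput. Geom. **29** (2003), 211–221.

[FKM] D. Ferus, H. Karcher, H. F. Münzner, *Cliffordalgebren und neue isoparametrische Hyperflächen*, Math. Z. **177** (1981), 479–502.

[FK1] S. Finashin, V. Kharlamov, *Deformation classes of real four-dimensional cubic hypersurfaces*, J. Algebraic Geom. **17** (2008), 677–707.

[FK2] S. Finashin, V. Kharlamov, *Topology of real cubic fourfolds*, J. Topology **3** (2010), 1–28; arXiv:0906.1480.

[FK3] S. Finashin, V. Kharlamov, *Chirality of real non-singular cubic fourfolds and their pure deformation classification*, arXiv:1905.09032.

[FK4] S. Finashin, V. Kharlamov, *First homology of a real cubic is generated by lines*, arXiv:1911.07008.

[Kr1] V. Krasnov, *Rigid isotopy classification of real three-dimensional cubics*, Izv. Math. **70** (2006), 731–768.

[Kr2] V. Krasnov, *On the topological classification of real three-dimensional cubics*, Math. Notes **85** (2009).

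[SE] N. E. Steenrod, D. B. A. Epstein, *Cohomology operations*, Ann. of Math. Studies **50**, Princeton, 1962.
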